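\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\AM}{\mathrm{AM}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\title{Good reduction in the Noether problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ambrosi and Valloni asked whether a linear quotient by a finite $p$-group can be stably irrational in characteristic zero and yet have good, stably rational reduction at $p$. For $p\geq 5$ we show that this is impossible for almost all $p$-groups in Higman's model, although their Artin--Mumford invariant vanishes. We prove the same for the groups of Peyre, and we construct groups whose quotient has no good reduction at all. The proofs rest on a maximum principle for logarithmic differential forms in mixed characteristic.
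\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The quotient of a faithful representation of a finite $p$-group is rational in characteristic $p$ (\cite{Kun54,Gas59}), while over $\mathbb C$ it need not be stably rational (\cite{Sal84}). This paper is about whether the two behaviours can occur in one smooth family.

Throughout, $K$ is an algebraically closed field, complete for a real valuation $v$ with $v(p)=1$. Its valuation ring is $R$ and its residue field is $k$. For a finite $p$-group $G$, let $B_G$ be the quotient of a faithful representation of $G$ over $K$. We call \emph{good model} of $G$ a smooth proper $X/R$ such that $X_K$ is stably birational to $B_G$. Ambrosi and Valloni \cite{AV25} proved that the special fiber of a good model is never stably rational if the unramified Brauer group $\AM(G)$ of $B_G$ is non-zero. They pointed out that this says nothing about the counterexamples of Peyre \cite{Pey08}, and asked:

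\begin{question}\label{q}
Is there a $p$-group $G$ such that $B_G$ is not stably rational, but $G$ has a good model with stably rational special fiber?
\end{question}

Let $G$ be a central extension of $V=\F_p^n$ by an elementary abelian $p$-group $C$, with commutator $[\ ,\ ]\colon\Lambda^2V\to C$. Put
$$c(G):=\max\{\dim A+\dim A' \ :\ 0\neq A\subseteq A'\subseteq V\otimes\overline\F_p,\ [A,A']=0\}.$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $p$ is odd and $c(G)<\frac{p-2}{p-1}\,n$. Then every good model $X$ of $G$ satisfies $H^0(X_k,\Omega^n_{X_k})\neq0$. In particular, $X_k$ is neither stably rational nor separably rationally connected.
\end{theorem}

Since $X$ cannot be a projective space, these groups are counterexamples to the Noether problem. For $p>n+1$ the hypothesis reads $c(G)<n$, which is the stability of the commutator under $\mathrm{SL}(V)$. For fixed $p$, it is the typical case:

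\begin{corollary}\label{cor:random}
Fix an odd prime $p$ and a real number $\theta$ with $\frac1{p-1}<\theta<1$. Let $G$ be a central extension of $\F_p^n$ by $\F_p^m$ whose commutator is chosen uniformly at random. If $n\to\infty$ and $m/n\to\theta$, then with probability tending to $1$ we have $\AM(G)=0$, and no good model of $G$ has a stably rational or separably rationally connected special fiber.
\end{corollary}

For $p\geq5$ this includes $\theta=1/2$. These are the groups with which Higman \cite{Hig60} produced $p^{(2/27+o(1))r^3}$ groups of order $p^r$, and by Sims \cite{Sim65} this is the growth rate of the number of all groups of that order.

\subsection{Strategy}
\numberwithin{equation}{subsection}
We do not look for an unramified class. We use a ramified symbol whose residues are $p$-adically smaller than its values.

We call \emph{divisorial field} the henselization $F$ of a finitely generated extension of $K$, at a valuation extending $v$ whose residue field has transcendence degree $\mathrm{trdeg}_KF$ over $k$. Then $\Omega^d_{\Oo_F/R}$ is a lattice in $\Omega^d_{F/K}$, so a form $\phi\in\Omega^d_{F/K}$ has a valuation $v(\phi)$. This is the K\"ahler seminorm of Temkin \cite{Tem16}, written additively.

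Let $U$ be a smooth $K$-variety. A \emph{logarithmic form} $\omega$ on $U$ is an $R$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_d$ with $f_i\in\Oo(U)^*$. If $E$ is divisorial and $y\in U(E((t)))$, then $y^*\omega$ has a residue in $\Omega^{d-1}_{E/K}$. We set
$$\rho(\omega):=\inf_{E,\,y}\ v(\Res y^*\omega).$$

\begin{theorem}\label{thm:max}
Let $X/R$ be smooth and proper with connected fibers, and let $\omega$ be a logarithmic $d$-form on a dense open $U\subseteq X_K$. Let $F_\eta$ be the henselization of $K(X)$ at the generic point of $X_k$, and let $\eta\in U(F_\eta)$ be the tautological point.
\begin{enumerate}
\item For every divisorial $F$ and $x\in U(F)$, one has $v(x^*\omega)\geq\min\{v(\eta^*\omega),\rho(\omega)\}$.
\item If $v(x^*\omega)<\rho(\omega)$ for some such $x$, then $H^0(X_k,\Omega^d_{X_k})\neq0$.
\end{enumerate}
\end{theorem}

We apply this to $\omega=\dlog a_1\wedge\dots\wedge\dlog a_n$, where the $a_j$ are Kummer generators of the generic $V$-torsor on $B_G$. Put
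$$e:=\frac p{p-1}.$$
There are $G$-torsors with $a_j=1+\mu z_j$ as soon as $v(\mu)>e/2$, so $\omega$ takes values of valuation arbitrarily close to $ne/2$. On the other hand, the hypothesis on $c(G)$ forces $\rho(\omega)>ne/2$.

\subsection{Applications to the known counterexamples}
Let $N\subseteq\Lambda^2V^*$ be the image of the dual of the commutator, and let $T_d\subseteq\Lambda^dV$ be the orthogonal of $N\wedge\Lambda^{d-2}V^*$. By Bogomolov's formula (\cite{Bog88}, see also \cite[Section 7]{CTS07}), $\AM(G)=0$ if and only if $T_2$ is spanned by decomposable elements. Peyre's criterion for stable irrationality \cite{Pey08} is that $T_3$ is not spanned by elements divisible by a vector. His group of order $p^{12}$ and the group of order $p^9$ of Hoshi, Kang and Yamasaki \cite{HKY16} satisfy it with $n=6$. Theorem \ref{thm:max} settles Question \ref{q} for these groups.

\begin{theorem}\label{thm:peyre}
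Assume that $p\geq5$, that $n=6$, and that $T_3$ is not spanned by elements divisible by a vector. Then every good model $X$ of $G$ satisfies $H^0(X_k,\Omega^3_{X_k})\neq0$, so $X_k$ is not stably rational.
\end{theorem}

The method can also exclude every special fiber.

\begin{theorem}\label{thm:none}
Let $2\leq d\leq p-1$. There is a group $G$ of order $p^{4d}$ that has no good model. If $d\geq3$, it satisfies $\AM(G)=0$.
\end{theorem}

We do not answer Question \ref{q} for every group, and we prove nothing for $p=2$.

\begin{remark}
Differential forms in characteristic $p$ were introduced in rationality problems by Koll\'ar \cite{Kol95}, see also \cite{Tot16}. Their relation with wild cohomology classes goes back to Bloch and Kato \cite{BK86}, and Bright and Newton \cite{BN23} used it to control the values of Brauer classes on smooth models.

The closest earlier work is that of Erol and Valloni \cite{EV26}. In characteristic $p$, they show that $da_1\wedge\dots\wedge da_n$ is unramified when all the Brauer classes defined by the forms $a_i\,da_j$ vanish and $p(n-2)>2(n-1)$. This gives counterexamples to the Noether problem for infinitesimal group schemes. Their inequality is our hypothesis for $c(G)=2$. The idea of bounding the top form by means of the pairwise products comes from their paper, and our Lemma \ref{lem:sharp} is a mixed characteristic counterpart of \cite[Lemma 3.1]{EV26}.
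\end{remark}

\section{Proof of Theorem \ref{thm:max}}
\subsection{Notation}
Let $F$ be a divisorial field, with maximal ideal $\m$ and residue field $\kappa_F$. Its value group is $v(K^*)$, so $F^*=K^*\Oo_F^*$ and every form $\dlog f$ is integral. A finite extension $E/F$ is again divisorial, and the generalized stability theorem \cite{Kuh10} says that $[E:F]=[\kappa_E:\kappa_F]$. In particular, if $t_1,\dots,t_r\in\Oo_F$ lift a separating transcendence basis of $\kappa_F/k$, then $\Oo_F$ is ind-\'etale over $R[t_1,\dots,t_r]$ and the $dt_l$ form a basis of $\Omega^1_{\Oo_F/R}$. We call the $t_l$ \emph{coordinates} of $F$.

Rational function fields carry the Gauss valuation, and $(-)^h$ denotes henselization.

\subsection{Traces}
\begin{lemma}\label{lem:trace}
Let $E/F$ be a finite extension of divisorial fields and $\phi\in\Omega^i_{E/K}$. Then $v(\Tr_{E/F}\phi)\geq v(\phi)$.
\end{lemma}
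\begin{proof}
We have to show that the trace of an integral form is integral. Wedging with monomials in the $dt_l$, we may assume that $i=r$ is the top degree. Since the value group is divisible, inertia groups are $p$-groups. After an unramified base change, we are thus reduced to the case $[E:F]=[\kappa_E:\kappa_F]=p$.

Then $\Oo_E=\Oo_F[y]/(f)$ for a monic $f$, so $\Omega^1_{\Oo_E/\Oo_F}\simeq\Oo_E/f'(y)$. Taking determinants, $\Omega^r_{\Oo_E/R}$ is generated by $f'(y)^{-1}dt_1\wedge\dots\wedge dt_r$. Finally $\Tr(f'(y)^{-1}\Oo_E)\subseteq\Oo_F$ by Euler's formula.
\end{proof}

\subsection{Forms on a residue disc}
Let $F$ be divisorial, let $A$ be the henselization of $\Oo_F[u]$ at $(\m,u)$ and let $L$ be its fraction field. By Weierstrass preparation, each non-zero element of $A$ is the product of an element of $\Oo_F$, a distinguished polynomial and a unit. Hence $A[1/p]$ is a principal ideal domain, whose maximal ideals are generated by the irreducible distinguished polynomials. Moreover $A_{\m A}$ is a valuation ring, and $A=A[1/p]\cap A_{\m A}$. We write $v$ for the valuation that it defines on $\Omega^d_{L/K}$, using the basis $dt_l,du$.

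The next lemma is a quantitative form of the partial fraction decomposition that underlies the theory of Milnor and Bass--Tate \cite{BT73}.

\begin{lemma}\label{lem:disc}
Let $\gamma\in U(L)$. Then $\gamma^*\omega=\phi_0+\phi_1$, with $\phi_0\in\Omega^d_{A/R}[1/p]$ and $v(\phi_1)\geq\rho(\omega)$. If $\gamma$ extends to a map to $U$ at the point $u=0$ of $\Spec A[1/p]$, then $\phi_1$ is regular there and $v(\phi_1|_{u=0})\geq\rho(\omega)$.
\end{lemma}
\begin{proof}
The form $\gamma^*\omega$ has finitely many poles $P$ on $\Spec A[1/p]$, all logarithmic. Let $E_P$ be the residue field at $P$ and $u_P\in\Oo_{E_P}$ the value of $u$. The completion of $L$ at $P$ is $E_P((u-u_P))$, so the residue $r_P$ of $\gamma^*\omega$ satisfies $v(r_P)\geq\rho(\omega)$. Put
$$\phi_1:=\sum_P\Tr_{E_P(u)/F(u)}\big(\dlog(u-u_P)\wedge r_P\big).$$
This form has logarithmic poles with the same residues as $\gamma^*\omega$, so the difference $\phi_0$ has no poles. Lemma \ref{lem:trace} for $E_P(u)^h/F(u)^h$ gives $v(\phi_1)\geq\rho(\omega)$.

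Under the last assumption no $u_P$ vanishes. Then $\phi_1|_{u=0}=\sum_P\Tr_{E_P/F}(\dlog u_P\wedge r_P)$, and Lemma \ref{lem:trace} applies again.
\end{proof}

\subsection{Proof of (1)}
By properness, $x$ extends to an $\Oo_F$-point of $X$. Choose \'etale coordinates $s_1,\dots,s_q$ on $X$ around it. We may replace $F$ by $F(z_1,\dots,z_q)^h$, since this does not change $v(x^*\omega)$. By Hensel's lemma there is a map $\gamma\colon\Spec A\to X$ with $\gamma|_{u=0}=x$ and $\gamma^*s_i=s_i(x)+uz_i$.

The reductions of the $\gamma^*s_i$ modulo $\m A$ are algebraically independent over $k$. Hence $\gamma$ sends $\m A$ to the generic point of $X_k$, and $v(\gamma^*\omega)\geq v(\eta^*\omega)$. Since $A=A[1/p]\cap A_{\m A}$, Lemma \ref{lem:disc} gives
$$v(\phi_0|_{u=0})\geq v(\phi_0)\geq\min\{v(\eta^*\omega),\rho(\omega)\}.$$
As $x^*\omega=\phi_0|_{u=0}+\phi_1|_{u=0}$, this proves (1).

\subsection{Proof of (2)}
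By (1) we have $v(\eta^*\omega)<\rho(\omega)$. Choose $\lambda\in K$ with $v(\lambda)=v(\eta^*\omega)$. Then $\lambda^{-1}\omega$ reduces to a non-zero rational $d$-form $\bar\omega$ on $X_k$. It is enough to show that $\bar\omega$ has no pole along any prime divisor $D\subset X_k$.

Choose \'etale coordinates $s_1,\dots,s_q$ on an open subset of $X$ meeting $D$, such that $s_1=0$ defines $D$ in the special fiber. Let $F$ be the divisorial field obtained by henselizing $\{s_1=0\}$ at the generic point of $D$. Sending $s_1$ to $u$ defines an ind-\'etale map $\gamma\colon\Spec A\to X$, which identifies $A/\m A$ with the henselization of $\Oo_{X_k,D}$.

In Lemma \ref{lem:disc} we now have $v(\lambda^{-1}\phi_1)>0$. Hence $\lambda^{-1}\phi_0$ lies in $\Omega^d_{A/R}$ and reduces to the pullback of $\bar\omega$. So $\bar\omega$ is regular along $D$. \qed

\section{Proof of Theorem \ref{thm:main}}
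\subsection{Preliminary reductions}\label{sec:prelim}
In this subsection $p$ is odd and $G$ is any central extension as in the introduction. Fix a basis $x_1,\dots,x_n$ of $V^*$. We lift elements of $\Lambda^dV^*$ to forms with integer coefficients, without changing the notation.

Let $F$ be a field containing $K$. By Kummer theory, a tuple $a\in(F^*)^n$ defines a $V$-torsor over $F$. We call $a$ \emph{liftable} if this torsor comes from a $G$-torsor. The group $H^2(V,\F_p)$ is the sum of $\Lambda^2V^*$ and of the Bocksteins of characters, and the latter die over $F$ because $\mu_{p^2}\subset F$. Since $H^2(F,\Z/p)\simeq K_2(F)/p$ by \cite{MS82}, the tuple $a$ is liftable if and only if
\begin{equation}\label{eq:lift}
\sum_{i<j}\nu_{ij}\{a_i,a_j\}\in pK_2(F)\quad\text{for every }\nu=\sum_{i<j}\nu_{ij}\,x_i\wedge x_j\in N.
\end{equation}

Let $X$ be a good model of $G$. Multiplying $X$ by a projective space does not change $H^0(X_k,\Omega^d_{X_k})$. So we may assume that a dense open $U\subseteq X_K$ is also open in $B_G\times\mathbb A^s$. After shrinking, $U$ carries a $G$-torsor whose associated $V$-torsor is given by units $a_1,\dots,a_n$ on $U$.

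For $x\in U(F)$ the tuple $a(x)$ is liftable. Conversely, the twist of a representation by a $G$-torsor is a vector space, so its rational points are dense. Hence \emph{every liftable tuple is equal to some $a(x)$ modulo $p$-th powers}.

For $\alpha\in\Lambda^dV^*$, let $\omega_\alpha$ be the logarithmic form on $U$ obtained by replacing $x_j$ with $\dlog a_j$. Let $F$ be divisorial and $a\in(F^*)^n$. For an $R$-derivation $\partial$ of $\Oo_F$, put
$$\xi(\partial):=(\partial a_j/a_j)_j\in\Oo_F^n.$$
Modulo $p$, this vector depends only on $a$ modulo $p$-th powers. For $a=a(x)$ we have $x^*\omega_\alpha(\partial_1,\dots,\partial_d)=\alpha(\xi(\partial_1),\dots,\xi(\partial_d))$.

Now let $E$ be divisorial and $y\in U(E((t)))$. Write $\bar a_jt^{w_j}$ for the leading term of $a_j(y)$, so that $w\in\Z^n$, and define $\xi$ using $\bar a$. Then
\begin{equation}\label{eq:res}
(\Res y^*\omega_\alpha)(\partial_2,\dots,\partial_d)=\alpha(w,\xi(\partial_2),\dots,\xi(\partial_d)).
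\end{equation}
Applying the specialization map $K_2(E((t)))\to K_2(E)$ to (\ref{eq:lift}), we see that $\bar a$ is liftable. Applying also the tame symbol, and taking logarithmic derivatives, we get for every $\nu\in N$
\begin{equation}\label{eq:comm}
\nu(\xi(\partial),\xi(\partial'))\equiv0,\qquad\nu(w,\xi(\partial))\equiv0\pmod p.
\end{equation}

For the rest of this section, put $\omega:=\dlog a_1\wedge\dots\wedge\dlog a_n$. By Theorem \ref{thm:max}, it is enough to prove:
\begin{enumerate}
\item for every $\varepsilon>0$ there is a point $x$ with $v(x^*\omega)<ne/2+\varepsilon$;
\item if $c(G)<\frac{p-2}{p-1}n$, then $\rho(\omega)>ne/2$.
\end{enumerate}
The last sentence of Theorem \ref{thm:main} then follows, since smooth proper varieties that are stably rational or separably rationally connected have no global forms of positive degree (\cite[IV.3.8]{Kol96}).

\subsection{Proof of (1)}
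For $f,g\neq0,1$ with $h:=1-fg\neq0$, the Steinberg relation for $(1-f)/h$ reads
\begin{equation}\label{eq:steinberg}
\{1-f,1-g\}=\{h,f\}+\{h,1-g\}+\{1-f,h\}-\{h,h\}.
\end{equation}
Take $F=K(z_1,\dots,z_n)^h$ and $\mu\in R$ with $e/2<v(\mu)<1$. An element $h\in F$ with $v(h-1)>e$ is a $p$-th power. So (\ref{eq:steinberg}) shows that every symbol $\{1+\mu z_i,1+\mu z_j\}$ is divisible by $p$, and the tuple $(1+\mu z_j)_j$ is liftable.

For a corresponding point $x\in U(F)$, the matrix with columns $\xi(\partial/\partial z_j)$ is congruent modulo $p$ to $\mu$ times an invertible matrix. Since $v(\mu)<1$, we get $v(x^*\omega)=n\,v(\mu)$. This proves (1).

\subsection{A sharper commutation relation}
The congruences (\ref{eq:comm}) are too weak for (2) when $p$ divides $w$. We improve the first one.

\begin{lemma}\label{lem:sharp}
Let $F$ be divisorial and let $a\in(F^*)^n$ be liftable. Let $\pi\in R$ be such that $v(\pi)\leq e/2$ and $v(\dlog a_j)\geq v(\pi)$ for all $j$. Then for every $\nu\in N$ the form $\Phi=\sum\nu_{ij}\dlog a_i\wedge\dlog a_j$ satisfies $v(\Phi)\geq1+2v(\pi)/p$.
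\end{lemma}
\begin{proof}
By (\ref{eq:lift}), $\Phi=p\Psi$, where $\Psi$ is a sum of forms $\dlog b\wedge\dlog b'$. So we may assume $v(\pi)>0$. Multiplying by constants, we may also assume that all the $a_j,b,b'$ are units.

Let $\Oo$ be the valuation ring of $\overline F$, and choose two of the coordinates of $F$, say $t_1,t_2$. The Taylor expansion $t_1\mapsto t_1+x$, $t_2\mapsto t_2+y$ defines a map $\Oo_F\to\Oo[[x,y]]$. We pull everything back, and take differentials relative to $\Oo$. The coefficient of $dt_1\wedge dt_2$ in $\Psi$ becomes the value of $\Psi$ at the origin. We must show that its valuation is at least $2v(\pi)/p$.

We use a form of the Contou-Carr\`ere symbol \cite{CC94}. For $\psi=\sum_{i,j\geq1}\psi_{ij}x^iy^j\frac{dx}x\wedge\frac{dy}y$, put
$$g(\psi):=\exp\Big(\sum_{l\geq1}\psi_{ll}T^l/l\Big)\in1+T\overline F[[T]].$$
We claim that $g(\dlog b\wedge\dlog b')$ has coefficients in $\Oo$ for all units $b,b'$ of $\Oo[[x,y]]$, and that it is $\equiv1\bmod\pi^2$ if $b\equiv b'\equiv1\bmod\pi$.

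Up to a constant, a unit is a convergent product of factors $1-\beta x^iy^j$. If the unit is $\equiv1\bmod\pi$, all the $\beta$ are divisible by $\pi$. So we may take $b=1-\beta x^iy^j$ and $b'=1-\beta'x^{i'}y^{j'}$. With $\Delta=ij'-i'j$, we have
$$\dlog b\wedge\dlog b'=\Delta\sum_{r,s\geq1}\beta^r\beta'^sx^{ri+si'}y^{rj+sj'}\,\frac{dx}x\wedge\frac{dy}y.$$
Its diagonal coefficients vanish unless $i-j$ and $j'-i'$ are non-zero and of the same sign. Exchanging $b$ and $b'$, assume that both are positive, with greatest common divisor $h$. Summing the series gives
$$g(\dlog b\wedge\dlog b')=\big(1-\beta^{(j'-i')/h}\beta'^{(i-j)/h}T^{\Delta/h}\big)^{-h},$$
which proves the claim.

Now $\pi$ divides $p$, and $da_j\equiv0\bmod\pi$. So modulo $\pi$ the series $a_j$ involves only $x^p$ and $y^p$, and it is a $p$-th power. Write $a_j=b_j^pa_j'$ with $a_j'\equiv1\bmod\pi$, and put $\Phi'=\sum\nu_{ij}\dlog a_i'\wedge\dlog a_j'$. Then $\Phi=\Phi'+p\Psi'$, where
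$$\Psi'=\sum\nu_{ij}\big(\dlog b_i\wedge\dlog a_j'+\dlog a_i'\wedge\dlog b_j+p\dlog b_i\wedge\dlog b_j\big)\equiv0\pmod\pi.$$
By the claim, $g:=g(\Psi-\Psi')$ has coefficients in $\Oo$, and $g^p=g(\Phi')\equiv1\bmod\pi^2$.

Let $s$ be the Gauss valuation of $g-1$. If $s<2v(\pi)/p$, then $s<1/(p-1)$, so $g^p-1$ has Gauss valuation $ps<2v(\pi)$. This is a contradiction, hence $s\geq2v(\pi)/p$. The coefficient of $T$ in $g$ is the value of $\Psi-\Psi'$ at the origin, and the lemma follows.
\end{proof}

\subsection{Proof of (2)}
Write $c=c(G)$. Our hypothesis implies $c\leq n-1$, and it is equivalent to
\begin{equation}\label{eq:hyp}
n-c/2>ne/2.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $M\subseteq\Oo_E^n$ be a finitely generated submodule, whose elementary divisors have valuations $\delta_1\leq\dots\leq\delta_n\leq\infty$, with $\delta_1<\infty$. Assume that $v(\nu(\xi,\xi'))\geq s$ for all $\xi,\xi'\in M$ and all $\nu$ in a basis of $N$. Then for $c\leq d\leq n$
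$$\delta_1+\dots+\delta_d\geq cs/2+(d-c)(s-\delta_1).$$
\end{lemma}
\begin{proof}
Choose a basis of $\Oo_E^n$ adapted to $M$, and let $A_i\subseteq\kappa_E^n$ be spanned by the reductions of its first $i$ vectors. If $i\leq j$ and $\delta_i+\delta_j<s$, then $[A_i,A_j]=0$. Since $c$ can be computed over any algebraically closed field of characteristic $p$, this gives $i+j\leq c$.

Therefore $\delta_i+\delta_{c+1-i}\geq s$ for $i\leq c$, and $\delta_j\geq s-\delta_1$ for $j>c$. The lemma follows by adding these inequalities.
\end{proof}

Let $y\in U(E((t)))$, with $w$ and $\xi$ as in Section \ref{sec:prelim}. By (\ref{eq:res}), we have to bound from below the valuation of $\Delta:=\det(w,\xi(\partial_2),\dots,\xi(\partial_n))$.

Assume first that $p\nmid w$. Let $M$ be generated by $w$ and all the $\xi(\partial)$. By (\ref{eq:comm}), Lemma \ref{lem:linear} applies with $s=1$, $\delta_1=0$ and $d=n$. It gives $v(\Delta)\geq n-c/2$.

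Assume now that $p\mid w$, and let $M$ be the module of all the $\xi(\partial)$. Then $v(\Delta)\geq1+\delta_1+\dots+\delta_{n-1}$. If $\delta_1\geq e/2$, this is at least $1+(n-1)e/2$. If $\delta_1<e/2$, Lemma \ref{lem:sharp} for $\bar a$ allows us to take $s=1+2\delta_1/p$ in Lemma \ref{lem:linear}, so
$$v(\Delta)\geq1+cs/2+(n-1-c)(s-\delta_1).$$
The right hand side is an affine function of $\delta_1$. It equals $n-c/2$ at $\delta_1=0$, and $1+(n-1)e/2$ at $\delta_1=e/2$, where $s=e$.

In all cases we obtain
$$\rho(\omega)\geq\min\{n-c/2,\ 1+(n-1)e/2\}.$$
By (\ref{eq:hyp}) and $e<2$, this is larger than $ne/2$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Corollary \ref{cor:random}}
The commutator is given by independent uniformly random alternating forms $\nu_1,\dots,\nu_m$, which span $N$. Let $b_1,\dots,b_n$ be the standard basis of $V$.

\subsection{The value of $c(G)$}
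We use the following count. Consider a rational map $\mathbb A^s\dashrightarrow\mathbb A^r$ over $\overline\F_p$, given by polynomials of degree at most $D$ divided by a common denominator of degree at most $D$. The closure of its image has dimension at most $s$ and degree at most $D^s$. So the image contains at most $(Dp)^s$ points of $\F_p^r$.

Let $a=\lceil\sqrt n\rceil$, and suppose that $[A,A]=0$ for some $A\subseteq V\otimes\overline\F_p$ of dimension $a$. After choosing $a$ of the coordinates, say the first ones, $A$ has a basis of the form $b_i+\sum_{l>a}z_{il}b_l$. Fix all the entries of the forms except the $\nu_s(b_i,b_j)$ with $i<j\leq a$. These $m\binom a2$ entries are then the values at $z$ of fixed polynomials of degree at most $2$. So such an $A$ exists with probability at most
$$2^n(2p)^{an}p^{-m\binom a2}\longrightarrow0.$$

Choose $\theta'$ with $\frac1{p-1}<\theta'<\theta$. Suppose that for some non-zero $z\in V\otimes\overline\F_p$ the matrix $(\nu_s(z,b_j))_{s,j}$ has rank $r\leq\theta'n$. Normalize one coordinate, say $z_1=1$. Delete the first column, which is a combination of the others, and choose a non-zero minor of size $r$.

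Fix all the entries of the forms except the $\nu_s(b_1,b_j)$ with $s$ and $j>1$ outside the rows and columns of this minor. The vanishing of the bordering minors expresses these $(m-r)(n-1-r)$ entries as rational functions of $z$, of degree at most $n$ and with a common denominator. So such a $z$ exists with probability at most
$$n\,2^{n+m}(np)^np^{-(m-\theta'n)(n-1-\theta'n)}\longrightarrow0.$$

Outside these two events, $c(G)\leq a+(1-\theta')n$, which is less than $\frac{p-2}{p-1}n$ for large $n$. Hence Theorem \ref{thm:main} applies.

\subsection{The Artin--Mumford invariant}
Put $\gamma=(1-\theta)/2$ and $h=\lceil\gamma n\rceil$. Call a form in $\Lambda^2V^*$ \emph{small} if its radical has dimension at least $h$. Counting the possible radicals, the proportion of small forms is at most $4p^{-\binom h2}$. So with probability tending to $1$, no non-zero element of $N$ is small.

Fix an integer $l>\gamma^{-2}$. The expected number of affinely independent $(l+1)$-tuples of small forms with differences in $N$ is at most
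$$\big(4p^{\binom n2-\binom h2}\big)^{l+1}p^{\,l(m-\binom n2)}\longrightarrow0.$$
So we may also assume that each coset of $N$ contains at most $p^l$ small forms.

Let $\alpha\notin N$. The non-zero elements of $N$ have rank larger than $n/2$, so at most one form in $\alpha+N$ has rank at most $n/4$. Hence the radicals of the forms in $\alpha+N$ cover a proportion of $V$ that is at most
$$p^{-2}+p^{l-n/4}+p^{m-(1-\gamma)n}.$$
For large $n$ this is less than $1$, so some $z\in V$ lies in none of them. Then $\alpha(z,-)$ is not a combination of the $\nu_s(z,-)$, and there is $z'\in V$ with $[z,z']=0$ and $\alpha(z,z')\neq0$. Thus $T_2=N^\perp$ is spanned by decomposable elements, and $\AM(G)=0$. \qed

\section{Peyre's groups and groups without good models}
We keep the notation of Section \ref{sec:prelim}. The forms $\omega_\alpha$ used here have residues divisible by $p$, and the points where they are large come from Lubin--Tate groups.

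\subsection{Two general lemmas}
The first lemma is the differential version of Peyre's criterion for a class to be unramified.

\begin{lemma}\label{lem:unr}
If $\alpha\in\Lambda^dV^*$ vanishes on every element of $T_d$ that is divisible by a vector, then $\rho(\omega_\alpha)\geq1$.
\end{lemma}
\begin{proof}
By (\ref{eq:comm}), the class of $w\wedge\xi(\partial_2)\wedge\dots\wedge\xi(\partial_d)$ modulo $p$ lies in $(T_d\cap w\wedge\Lambda^{d-1}V)\otimes\Oo_E/p$. We conclude by (\ref{eq:res}).
\end{proof}

Let $L\subset K$ be a finite extension of $\Q_p$, with ramification index $e_L$ and residue field $\F_q$. Put $S=\Oo_L/p$ and
$$s_L:=\frac1{p-1}-\frac1{e_L(q-1)}.$$

\begin{lemma}\label{lem:LT}
Assume that $V^*=S^d$ and that $N$ maps to zero in $\Lambda^2_S(S^d)$. Let $F=K(z_1,\dots,z_d)^h$ and $\varepsilon>0$. There are $x\in U(F)$ and $\lambda\in\Oo_F$ with $v(\lambda)<ds_L+\varepsilon$, such that for every $\alpha\in\Lambda^dV^*$
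$$x^*\omega_\alpha\equiv\lambda\,{\det}_S(\alpha)\,dz_1\wedge\dots\wedge dz_d\pmod p.$$
\end{lemma}
\begin{proof}
Let $\ell(Z)$ be the logarithm of a Lubin--Tate group of $L$. Its derivative is a unit of $\Oo_L[[Z]]$. By \cite[Section 3, Lemma 3.4]{ST01}, there is $\Omega\in R$ with $v(\Omega)=s_L$ such that $\exp(b\,\Omega\,\ell(Z))\in1+ZR[[Z]]$ for all $b\in\Oo_L$.

Choose $\pi\in R$ with $0<v(\pi)<\varepsilon/d$. Evaluating at $Z=\pi z_i$ gives homomorphisms $\kappa_i\colon\Oo_L\to\hat F^*$ with $\log\kappa_i(b)=b\ell_i$, where $\ell_i=\Omega\,\ell(\pi z_i)$. We claim that the class of $\{\kappa_i(b),\kappa_j(b')\}$ in $H^2(\hat F,\Z/p)$ depends only on $bb'$.

We may assume $bb'\neq0$. Let $r$ be large, and let $r_0$ denote constants independent of $r$. The elements $\kappa_i(b)^{p^r}$ and $1+p^rb\ell_i$ are $p^{r-r_0}$-th powers, and their quotient is a $p^{2r-r_0}$-th power. Using (\ref{eq:steinberg}) and the divisibility of $K^*$, we get
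$$p^{2r}\{\kappa_i(b),\kappa_j(b')\}\equiv\{1+p^rb\ell_i,1+p^rb'\ell_j\}\equiv\{1-p^{2r}bb'\ell_i\ell_j,\ \ell_i\}$$
modulo $p^{3r-r_0}K_2(\hat F)$. By Kummer theory, the map $H^2(\hat F,\Z/p)\to H^2(\hat F,\Z/p^{2r+1})$ given by multiplication by $p^{2r}$ is injective. This proves the claim. For $i=j$ the class is then both symmetric and antisymmetric in $b,b'$, so it vanishes.

Let $\chi\colon S^d\to\hat F^*/p=F^*/p$ be the product of the $\kappa_i$. We have shown that $\chi\cup\chi$ factors through $\Lambda^2_S(S^d)$, so it kills $N$. As $F$ and $\hat F$ have the same Galois group, $\chi$ is liftable and comes from a point $x\in U(F)$. The formula follows from $\dlog\kappa_i(b)=b\,\Omega\pi\,\ell'(\pi z_i)\,dz_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:peyre}}
By assumption, there are $\alpha\in\Lambda^3V^*$ as in Lemma \ref{lem:unr} and $s\in T_3$ with $\alpha(s)\neq0$. In particular $s$ is not divisible by a vector. By the classification of trivectors in dimension six \cite{Rev79}, there are a two-dimensional $\F_p$-algebra $S$ and an identification $V^*=S^3$ such that $s=\varphi\circ\det_S$. Here $\varphi\colon S\to\F_p$ is a linear form whose kernel contains no non-zero ideal.

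Since $s$ kills $N\wedge V^*$, the image of $N$ in $\Lambda^2_S(S^3)$ is zero. So $\varphi'\circ\det_S\in T_3$ for every linear form $\varphi'$ on $S$. If $S=\F_p\times\F_p$, then $s$ is a sum of two decomposable elements of $T_3$, which contradicts $\alpha(s)\neq0$. Hence $S=\Oo_L/p$ for a quadratic extension $L/\Q_p$, and $\det_S(\alpha)\neq0$.

If $L$ is unramified, then $\det_S(\alpha)$ is a unit and $3s_L=\frac{3p}{p^2-1}<1$. If $L$ is ramified, then $\det_S(\alpha)$ has valuation at most $1/2$, and $3s_L+\frac12=\frac3{2(p-1)}+\frac12<1$. In both cases Lemma \ref{lem:LT} gives a point with $v(x^*\omega_\alpha)<1\leq\rho(\omega_\alpha)$. We conclude by Theorem \ref{thm:max}. \qed

\subsection{An example}
We now prove Theorem \ref{thm:none}. Let $b$ be an integer that is not a square modulo $p$, and let $\tau\in R$ be a square root of $b$. Put $L=\Q_p(\tau)$, $S=\Oo_L/p=\F_{p^2}$ and $V^*=S^d$. Write $x_1,\dots,x_d$ for the standard $S$-basis of $V^*$, and $y_i=\tau x_i$. Let $N$ be spanned by the $2d$ forms
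$$x_i\wedge y_i\ \ (i\leq d),\qquad x_i\wedge y_{i+1}-y_i\wedge x_{i+1}\ \ (i<d),\qquad y_1\wedge y_d-b\,x_1\wedge x_d.$$
They all vanish in $\Lambda^2_S(S^d)$. Let $G$ be the central extension of $V$ by $N^*$ of exponent $p$ with this commutator. It has order $p^{4d}$.

Write $V=\bigoplus V_i$, where $V_i$ is dual to $\langle x_i,y_i\rangle$. If $d\geq3$, then $T_2$ is a direct sum of subspaces of codimension at most one in the $V_i\otimes V_j$. Such subspaces are spanned by tensors of rank one, so $\AM(G)=0$.

The quotient $\Lambda^dV^*/(N\wedge\Lambda^{d-2}V^*)$ is spanned by
$$\alpha_0=x_1\wedge x_2\wedge\dots\wedge x_d\quad\text{and}\quad\alpha_1=y_1\wedge x_2\wedge\dots\wedge x_d.$$
Indeed, the first relations leave only the monomials with one factor of each index. The second ones move the factors $y$ to any positions, and the last one removes two of them. So $T_d\otimes S$ has a basis formed by $s_+=\det_S$ and its conjugate $s_-$. These are decomposable, and they correspond to complementary subspaces of $V\otimes S$. Since $d\geq2$, over any field containing $S$ we have:
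\begin{equation}\label{eq:two}
\lambda_+s_++\lambda_-s_-\ \text{ is not divisible by a vector if }\ \lambda_+\lambda_-\neq0.
\end{equation}
In particular, no non-zero element of $T_d$ is divisible by a vector.

Suppose that $G$ has a good model $X$. Put
$$\omega_\pm:=\tfrac12(\omega_{\alpha_0}\pm\tau^{-1}\omega_{\alpha_1}),\qquad m_\pm:=\min\{1,v(\eta^*\omega_\pm)\}.$$
By Lemma \ref{lem:unr} we have $\rho(\omega_\pm)\geq1$. So Theorem \ref{thm:max} gives $v(x^*\omega_\pm)\geq m_\pm$ for every point $x$ over a divisorial field. Since $ds_L=dp/(p^2-1)<1$, Lemma \ref{lem:LT} shows that $m_+<1$.

The involution $y_i\mapsto-y_i$ preserves $N$, so it sends $a(\eta)$ to another liftable tuple. A corresponding point $x\in U(F_\eta)$ satisfies $x^*\omega_\pm\equiv\eta^*\omega_\mp\bmod p$. It follows that $m_+=m_-<1$.

The residue field of $F_\eta$ is infinite. So we can choose derivations $\partial_1,\dots,\partial_d$ on which both forms $\eta^*\omega_\pm$ take values $\lambda_\pm$ of valuation exactly $m_+$. As $a(\eta)$ is liftable, the $\xi(\partial_i)$ commute modulo $p$, and therefore
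$$\xi(\partial_1)\wedge\dots\wedge\xi(\partial_d)\equiv\lambda_+s_++\lambda_-s_-\pmod p.$$
Divide by $\lambda_+$ and pass to the residue field. The left hand side remains decomposable, while both coefficients on the right are non-zero. This contradicts (\ref{eq:two}), so $G$ has no good model. \qed

\end{document}
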